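\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{note}{\bigskipamount}{\bigskipamount}{\footnotesize}{}%
{\footnotesize\itshape}{.}{.5em}{}
\theoremstyle{note}
\newtheorem{digression}[theorem]{Digression}

\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
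\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\ch{\mathfrak{h}}
\def\sL{\mathsf{L}}
\def\sK{\mathsf{K}}
\def\e{\epsilon}
\def\p{\partial}

\begin{document}

\title[Gaussian integrals and the extended NLS hierarchy]{Gaussian integrals and
Hirota equations for the Catalan Dubrovin--Frobenius manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlet, van de Leur, Posthuma, and Shadrin proved that the total descendent
potential of the Catalan Dubrovin--Frobenius manifold satisfies the Hirota
equations of the extended nonlinear Schr\"odinger hierarchy. We give a short proof
of this theorem, for every calibration and every point of expansion, that uses
neither period vectors nor monodromy. When the logarithmic times vanish, the
equations are a partial fraction identity for the Gaussian matrix integral.
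Tameness and the Virasoro constraints then extend this identity to all times.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Catalan Dubrovin--Frobenius manifold has flat coordinates
$(t^1,t^2)\in\C\times\C^*$ and is specified by
\begin{align*}
&\text{the prepotential } \tfrac12(t^1)^2t^2+\tfrac12(t^2)^2\log t^2
 \text{ and the metric } \eta_{\alpha\beta}=\delta_{\alpha+\beta,3},\\
&\text{the unit } \p_{t^1} \text{ and the Euler field } t^1\p_{t^1}+2t^2\p_{t^2}.
\end{align*}
Givental's formula attaches to it a total descendent potential $\cD$ in two
sequences of times, $q^1_\ell$ and $q^2_\ell$, $\ell\geq0$. The main theorem
of~\cite{CLPS} says that $\cD$ satisfies an explicit system of Hirota quadratic
equations, and is therefore a tau-function of the extended nonlinear Schr\"odinger
(NLS) hierarchy of~\cite{CDZ}. Our goal is a simpler proof of this result, see
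Theorem~\ref{thm:main} and Corollary~\ref{cor:NLS}.

\begin{digression}[on the known proofs]
The proof in~\cite[Sections 4--7]{CLPS}, generalized in~\cite{CLPS2}, follows the
method of Givental and Milanov~\cite{Giv03,Mil06}. One constructs the period
vectors and finds their monodromy and their expansions at three singular points.
One then conjugates the associated vertex operators by $\hat R$, which reduces the
Hirota equations for the ancestor potential to those of KdV, and by $\hat S$, which
leads from ancestors to descendents. A second proof can be assembled from the
theory of the Dubrovin--Zhang hierarchies. It needs Yang's theorem on Legendre-type
transformations~\cite{Yang23}, the identification of the hierarchy of
$\C\mathbb{P}^1$ with the extended Toda hierarchy~\cite{DZ04}, and the Hirota form
of the latter~\cite{Mil07}. None of these constructions or results is used here.
\end{digression}

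The Hirota equations involve two copies $q,\bar q$ of the times. Write $n$ and
$\bar n$ for the two copies of the logarithmic times $q^2_\ell/\ell!$, $\ell\geq1$.
We prove the equations in three steps.
\begin{enumerate}
\item For $n=\bar n=0$. Here $\cD$ is a Gaussian matrix integral up to a
normalization, and the equations follow from a partial fraction expansion.
\item For $n=\bar n$. Here the coefficients of the equations are \emph{tame}
functions, and a tame function is determined by its dependence on the times
$q^1_\ell$ alone. The reason is that a certain Riccati equation has no odd rational
solution. The same fact fixes the normalization in the first step.
\item For all $n,\bar n$. The Virasoro constraints give linear differential
equations for the polar part of the Hirota expression, and a solution that vanishes
for $n=\bar n$ is zero.
\end{enumerate}
We take from Givental's theory only four standard properties that hold for every
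semi-simple Dubrovin--Frobenius manifold. They are listed in
Section~\ref{sec:properties}, and none of them is a bilinear equation. No entry of
the matrix $R$ is ever computed, and of the coefficients of $S$ only $S_1$ is.

\begin{digression}[on the sources of the argument]
The closest earlier argument is Getzler's proof of the Toda conjecture for
$\C\mathbb{P}^1$~\cite[Section 6]{Get}. He uses the Virasoro constraints to extend
the Toda equations from a submanifold on which Okounkov and Pandharipande had
proved them; see also~\cite{DZ04}. Our third step is a bilinear version of his
idea. For $\C\mathbb{P}^1$ the constraints determine the dependence on the
logarithmic times. In our case the dilaton shift lies in the other sequence of
times and they do not, so the second step is needed.

The relation of $\cD$ to the Gaussian ensemble was observed by
Dubrovin~\cite{Dub09}, and is proved in~\cite[Section 3.3]{CLPS} and~\cite{Yang24}.
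Yang notes there that the Virasoro operators of $\cD$ restrict to those of the
matrix model, and that the matrix model parameters are coordinates on the jet
space. The latter fact is a close relative of Lemma~\ref{lem:density}. So is the
principle of~\cite{ABDKS} that KP integrability of a system of differentials can be
tested at one point of the spectral curve. The matrix model identities and the
commutation of Virasoro and vertex operators are classical~\cite{GMMMO,AvM,Kos}; we
prove them in the form we need. The passage to the Lax form is a condensed version
of the arguments of~\cite{CDZ,Mil07,CvdL,CLPS}, included for completeness.
\end{digression}

\subsection*{Organization of the paper}
Section~\ref{sec:potential} recalls the definition and general properties of $\cD$.
Section~\ref{sec:tame} deals with tame functions and Section~\ref{sec:gauss} with
the matrix integral. The Hirota equations are stated and proved in
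Section~\ref{sec:hirota}, and converted to the Lax form in Section~\ref{sec:lax}.

\subsection*{Notation}
\begin{itemize}
\item $e_1,e_2$: the standard basis of $\C^2$. Superscripts of $t$ and $q$ are
indices.
\item $\ch(j)=1+\frac12+\dots+\frac1j$, with $\ch(0)=0$.
\item $(a)_k=\Gamma(a+k)/\Gamma(a)$ for $k\in\Z$, a rational function of $a$.
\item $[\lambda^{-1}]=(\lambda^{-j}/j)_{j\geq1}$, and
$s(\lambda)=\sum_{j\geq1}s_j\lambda^j$ for any sequence $s=(s_j)_{j\geq1}$.
\item $f\equiv g$: the series $f-g$ contains no negative powers of $\lambda$.
\end{itemize}

\section{The descendent potential}\label{sec:potential}

\subsection{Givental's formula}
Fix a point $(t^1,t^2)$ with $t^2\neq0$, a value of $\log t^2$, and a calibration
parameter $\psi\in\C$. Let
\begin{equation*}
\mu=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
\nu=\begin{pmatrix}0&2\\0&0\end{pmatrix},\quad
\cU=\begin{pmatrix}t^1&2\\2t^2&t^1\end{pmatrix},\quad
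S_1=\begin{pmatrix}t^1&\psi+\log t^2\\t^2&t^1\end{pmatrix}.
\end{equation*}
Let $\Psi$ be the transition matrix to an $\eta$-orthonormal eigenbasis of $\cU$,
so that $U=\Psi\,\cU\Psi^{-1}$ is diagonal. The series $S=1+S_1z^{-1}+\cdots$ and
$R=1+R_1z+\cdots$ are determined by the operator identities
\begin{align}
(z^2\p_z+z\mu+\cU)\circ S&=S\circ(z^2\p_z+z\mu+\nu),\label{eq:S}\\
(z^2\p_z+z\mu+\cU)\circ\Psi^{-1}R&=\Psi^{-1}R\circ(z^2\p_z+U).\label{eq:R}
\end{align}
With hats denoting Givental's quantization~\cite{Giv01}, the ancestor and
descendent potentials are
\begin{equation*}
\cA=\hat\Psi\hat R\,(\tau_{KdV}\otimes\tau_{KdV}),\qquad \cD=C\hat S^{-1}\cA .
\end{equation*}
Here $\tau_{KdV}$ is the Witten--Kontsevich tau-function and $C$ is a non-zero
constant. We collect the times into $q=\sum q^i_\ell e_iz^\ell$. Then
\begin{equation*}
F\coloneqq\e^2\log\cD=\sum_{g\geq0}\e^{2g}F_g
\end{equation*}
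is a power series in $\e$ and $q-q_*$, where $q_*=t^1e_1+t^2e_2-e_1z$. As usual,
differential operators and shifts of the times by multiples of $\e$ act on
exponentials such as $e^{F/\e^2}$ through the exponent, by the chain rule and by
Taylor's formula.

\subsection{General properties}\label{sec:properties}
We use the following facts.

\smallskip\noindent
(G1) \emph{The action of $S$}~\cite[Proposition 5.3]{Giv01}. We have
$\cD(q)=Ce^{W(q,q)/2\e^2}\cA([Sq]_+)$, where $[\,\cdot\,]_+$ discards the negative
powers of $z$, and $W$ is a symmetric bilinear form with $W(a,b)=\eta(S_1a,b)$ for
$a,b\in\C^2$. Note that $[Sq_*]_+=-e_1z$.

\smallskip\noindent
(G2) \emph{Tameness} (\cite{Giv03}, see also~\cite[Section 5.1]{FSZ}). Expand the
genus $g$ part of $\log\cA$ at $-e_1z$. In each of its monomials of degree $d$, the
lower indices of the variables add up to at most $3g-3+d$. In particular, the genus
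zero part starts in degree $3$, so that by (G1)
\begin{equation}\label{eq:second}
\frac{\p^2F_0}{\p q^1_0\,\p q^1_0}(q_*)=t^2,\qquad
\frac{\p^2F_0}{\p q^2_0\,\p q^2_0}(q_*)=\psi+\log t^2 .
\end{equation}

\smallskip\noindent
(G3) \emph{The dilaton equation}. Let $\cE=\e\p_\e+\sum q^i_\ell\,\p/\p q^i_\ell$.
Then $\cE\log\cD$ is a constant. Indeed, this is true for $\tau_{KdV}$, and $\cE$
commutes with all quantized quadratic Hamiltonians.

\smallskip\noindent
(G4) \emph{The Virasoro constraints}~\cite[Proposition 7.7, Theorem 8.1]{Giv01}.
For $m\geq-1$, the quantization of
$z^{-1}\big(z^2\p_z+z(\mu+\frac12)+\nu\big)^{m+1}$ annihilates $\cD$. These are the
Virasoro constraints of the two factors $\tau_{KdV}$, conjugated by means
of~\eqref{eq:S} and~\eqref{eq:R}. The usual constant $\frac14\tr(\frac14-\mu^2)$
for $m=0$ vanishes here. Explicitly (cf.~\cite[Section 2]{Yang24}), $\sL_m\cD=0$
for
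\begin{multline}\label{eq:Lq}
\sL_m=\sum_{j\geq1}\frac{(j+m)!}{(j-1)!}\Big(q^2_j\p_{2,j+m}
+\big(q^1_{j-1}+2(\ch(j+m)-\ch(j-1))q^2_j\big)\p_{1,j+m-1}\Big)\\
+\e^2\sum_{i=0}^m i!\,(m-i)!\,\p_{1,i-1}\p_{1,m-i-1},
\end{multline}
where $\p_{i,\ell}=\p/\p q^i_\ell$ for $\ell\geq0$, and $\p_{1,-1}$ means
multiplication by $q^2_0/\e^2$.

\subsection{A change of variables}
We write $\cD=\cD(s,x,n)$, where
\begin{equation}\label{eq:variables}
s_j=\frac{q^1_{j-1}-2\ch(j)q^2_j}{j!},\qquad x=q^2_0,\qquad
n_j=\frac{q^2_j}{j!},\qquad j\geq1 .
\end{equation}
The point $q_*$ is given by $s=s_*\coloneqq(t^1,-\frac12,0,0,\dots)$, $x=t^2$,
$n=0$. For $j\geq1$ we have
\begin{equation}\label{eq:derivatives}
j!\,\p_{1,j-1}=\p_{s_j},\qquad j!\,\p_{2,j}=\p_{n_j}-2\ch(j)\p_{s_j}.
\end{equation}
Put $J_0=x/\e$, $J_j=\e\p_{s_j}$ for $j\geq1$, and $\p_{n_0}=\p_x$. The harmonic
numbers cancel in~\eqref{eq:Lq}, which becomes
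\begin{equation}\label{eq:L}
\sL_m=\sum_{j\geq1}\Big(\frac{js_j+2n_j}{\e}\,J_{j+m}+jn_j\p_{n_{j+m}}\Big)
+\sum_{i=0}^mJ_iJ_{m-i}.
\end{equation}

\section{The tame functions}\label{sec:tame}

\begin{definition}
A power series in $q-q_*$ is \emph{tame} if it has the form
$G\big([S(q-q_*)]_+\big)$, where each homogeneous component of the power series $G$
involves only finitely many variables. We denote the set of tame series by $\cT$.
\end{definition}

Clearly $\cT$ is a $\C$-algebra. It is closed under partial derivatives, under
exponentials, and under inversion of series with non-zero constant term. By (G1)
and (G2), each $F_g$ is tame up to a quadratic form. Hence \emph{all derivatives of
the $F_g$ of order at least two are tame}.

\begin{lemma}\label{lem:density}
A tame series that vanishes for $x=t^2$, $n=0$ is zero.
\end{lemma}

\begin{proof}
By assumption, each homogeneous component of $G$ vanishes at $[pSe_1]_+$ for all
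$p\in\C[z]$. This component is a polynomial function on $\C^2[z]/(z^N)$ for some
$N$. So it is enough to show that the vectors $[z^jSe_1]_+$, $j\geq0$, span
$\C^2[z]/(z^N)$.

Suppose that a non-zero functional $\sum v_az^a\mapsto\sum_{a<N}c_a(v_a)$ kills all
of them. Its value on $[z^jSe_1]_+$ is the coefficient of $z^{-j}$ in
$\sum_az^{-a}c_a(Se_1)$, so this sum is zero. Write $Se_1=\alpha e_1+\beta e_2$,
where $\alpha=1+O(z^{-1})$. It follows that
$r=\beta/\alpha=\sum_{j\geq1}r_jz^{-j}$ is a rational function of $z$.

By~\eqref{eq:S} we have $z^2\alpha'=-t^1\alpha-2\beta$ and
$z^2\beta'=(z-t^1)\beta-2t^2\alpha$. Therefore
\begin{equation}\label{eq:riccati}
z^2r'=zr+2r^2-2t^2 .
\end{equation}
For $j\geq2$ this gives $(j+1)r_j=-2\sum_{a+b=j-1}r_ar_b$, so by induction $r_j=0$
for even $j$. Being odd and rational, $r$ has either a zero or a pole at $z=0$. A
zero contradicts~\eqref{eq:riccati} because $t^2\neq0$. A pole contradicts it
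because $2r^2$ would be more singular than all the other terms.
\end{proof}

\section{The Gaussian matrix integral}\label{sec:gauss}

\subsection{Three classical identities}
For a real number $\e>0$ and an integer $N\geq0$ let
\begin{equation*}
\tau_N(s)=\frac1{N!}\int_{\R^N}\prod_{i<j}(w_i-w_j)^2\prod_{i=1}^Ne^{s(w_i)/\e}\,dw_i ,
\end{equation*}
with the integrand expanded as a power series in $s-s_*$. The coefficients are
convergent integrals, since $s_*(w)=t^1w-w^2/2$. The norms of the Hermite
polynomials give
\begin{equation}\label{eq:norms}
\tau_{N+1}(s_*)/\tau_N(s_*)=c\,N!\,\e^N,\qquad c=\sqrt{2\pi\e}\,e^{(t^1)^2/2\e}.
\end{equation}

\begin{lemma}\label{lem:classical}
The operators~\eqref{eq:L} with $n=0$ and $x=N\e$ annihilate $\tau_N$. For $N\geq1$
\begin{equation}\label{eq:jacobi}
\tau_{N+1}\tau_{N-1}/\tau_N^2=\e^2\p_{s_1}^2\log\tau_N .
\end{equation}
For $N,M\geq0$ and $k=N-M$
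\begin{multline}\label{eq:bilinear}
\lambda^{k-1}e^{(s(\lambda)-\bar s(\lambda))/2\e}\,
\tau_N(s-\e[\lambda^{-1}])\,\tau_{M+1}(\bar s+\e[\lambda^{-1}])\\
\equiv\lambda^{-k-1}e^{(\bar s(\lambda)-s(\lambda))/2\e}\,
\tau_{N+1}(s+\e[\lambda^{-1}])\,\tau_M(\bar s-\e[\lambda^{-1}]).
\end{multline}
\end{lemma}

\begin{proof}
For $j\geq0$ the operator $J_j$ multiplies the integrand $I$ by $\sum_iw_i^j$.
Hence $\sL_mI=\sum_i\p_{w_i}(w_i^{m+1}I)$, which integrates to zero.
Equation~\eqref{eq:jacobi} is the Desnanot--Jacobi identity for the Hankel
determinant $\tau_N=\det\big((\e\p_{s_1})^{i+j}\tau_1\big)_{i,j=0}^{N-1}$.

The shift $s\mapsto s\mp\e[\lambda^{-1}]$ multiplies the integrand by
$\prod_i(1-w_i/\lambda)^{\pm1}$. Thus
$\pi_N(\lambda;s)\coloneqq\lambda^N\tau_N(s-\e[\lambda^{-1}])$ is a polynomial in
$\lambda$. Expanding $\prod_{i=1}^{N+1}(\lambda-w_i)^{-1}$ in partial fractions
gives $N+1$ equal integrals, and we find
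\begin{equation*}
\lambda^{-N-1}\tau_{N+1}(s+\e[\lambda^{-1}])
=\int_\R\frac{\pi_N(w;s)\,e^{s(w)/\e}}{\lambda-w}\,dw,
\end{equation*}
where $(\lambda-w)^{-1}$ is expanded in $\lambda^{-1}$. For any polynomial $f$ we
have $f(\lambda)/(\lambda-w)\equiv f(w)/(\lambda-w)$. So both sides
of~\eqref{eq:bilinear} are congruent to
\begin{equation*}
\int_\R\frac{\pi_N(w;s)\,\pi_M(w;\bar s)\,e^{(s(w)+\bar s(w))/2\e}}{\lambda-w}\,dw.
\qedhere
\end{equation*}
\end{proof}

\subsection{The restriction of the descendent potential}
Write
\begin{equation*}
\cD(s,x,0)=d(x)Z(s,x),\qquad d(x)=\cD(s_*,x,0).
\end{equation*}

\begin{lemma}\label{lem:restriction}
The coefficients of $Z$ as a power series in $s-s_*$ lie in $\C[x,\e^{\pm1}]$, and
$Z(s,N\e)=\tau_N(s)/\tau_N(s_*)$. Moreover,
\begin{equation}\label{eq:d}
d(x+\e)\,d(x-\e)/d(x)^2=e^\psi x .
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ the operators $\sL_m$ differentiate only in $s$, so they annihilate $Z$.
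Give $(s-s_*)_j$ weight $j$. Then $\sL_m|_{n=0}$ is the sum of $-\p_{s_{m+2}}$ and
of terms that lower the weight by $m$ or $m+1$, with coefficients in
$\C[x,\e^{\pm1}]$. Thus the constraints for $m\geq-1$ express all first derivatives
of a weighted homogeneous component of a solution through the two preceding
components. A solution with constant term $1$ is therefore unique and has
coefficients in $\C[x,\e^{\pm1}]$. Uniqueness also holds for numerical values of
$x$ and $\e$, so Lemma~\ref{lem:classical} gives the formula for $Z(s,N\e)$.

By~\eqref{eq:norms} and~\eqref{eq:jacobi}, the identity
\begin{equation*}
x\,Z(s,x+\e)Z(s,x-\e)/Z(s,x)^2=\e^2\p_{s_1}^2\log Z(s,x)
\end{equation*}
holds for all $\e>0$ and $x=N\e$, $N\geq1$. Its coefficients lie in
$\C[x,\e^{\pm1}]$, so it holds identically. Now consider
\begin{equation*}
G=\frac{\cD(s,x+\e,n)\,\cD(s,x-\e,n)}{\cD(s,x,n)^2\cdot\e^2\p_{s_1}^2\log\cD(s,x,n)}
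=\frac{\exp\big(\p_x^2F+\frac{\e^2}{12}\p_x^4F+\cdots\big)}{\p_{s_1}^2F}.
\end{equation*}
By~\eqref{eq:second}, $G$ belongs to $\cT[[\e]]$ and equals $e^\psi$ at $q=q_*$,
$\e=0$. For $n=0$ it equals $d(x+\e)d(x-\e)/(x\,d(x)^2)$, which does not depend on
$s$. Lemma~\ref{lem:density}, applied to the coefficients of $G-G(q_*)$, shows that
$G$ depends on $\e$ only. Finally, $\cE$ commutes with $\e\p_x$ and $\e\p_{s_1}$,
so (G3) gives $0=\cE G=\e\p_\e G$. Hence $G=e^\psi$.
\end{proof}

\begin{remark}
Let $(t^1,t^2)=(0,1)$. By Wick's formula~\cite{BIZ}, $\log Z(s,1)$ is the
generating function of connected ribbon graphs. So Lemma~\ref{lem:restriction} also
recovers the relation of $\cD$ to the higher genera Catalan numbers
in~\cite[Section 3.3]{CLPS}.
\end{remark}

\section{The Hirota quadratic equations}\label{sec:hirota}

\subsection{The statement}
Define the operators
\begin{align*}
(\Gamma_\pm f)(s,x,n)&=e^{\pm s(\lambda)/2\e}
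f\big(s\mp\e[\lambda^{-1}],\,x\mp\tfrac\e2,\,n\big),\\
(\cN f)(s,x,n)&=f\big(s,\,x-n(\lambda),\,n\big),
\end{align*}
and let $\Phi_\pm=\cN\,\Gamma_\pm\cD$. In the original times, $\Phi_\pm$ is the
product of
\begin{equation*}
\exp\Big(\pm\frac1{2\e}\sum_{\ell\geq0}\frac{\lambda^{\ell+1}}{(\ell+1)!}q^1_\ell
\mp\frac1\e\sum_{\ell\geq1}\frac{\lambda^\ell}{\ell!}\ch(\ell)q^2_\ell\Big)
\end{equation*}
and of $\cD$ with $q^1_\ell$ replaced by $q^1_\ell\mp\e\,\ell!\,\lambda^{-\ell-1}$
and $q^2_0$ by
$q^2_0\mp\frac\e2-\sum_{\ell\geq1}\frac{\lambda^\ell}{\ell!}q^2_\ell$. For $k\in\Z$
put $\bar x=x-k\e$ and
\begin{multline}\label{eq:H}
H_k=e^{k\psi/2}\lambda^{k-1}\,\Phi_+(s,x,n)\,\Phi_-(\bar s,\bar x,\bar n)\\
-e^{-k\psi/2}\lambda^{-k-1}\,\Phi_-(s,x,n)\,\Phi_+(\bar s,\bar x,\bar n).
\end{multline}
Up to a non-zero constant, $H_k\,d\lambda$ is the one-form of~\cite[Sections 7.1
and 7.3]{CLPS} restricted to $q^2_0-\bar q^2_0=k\e$. Both terms contain the
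constant factor $\exp\big(2\e^{-2}F_0(q_*)-k\e^{-1}\p_xF_0(q_*)\big)$, which we
drop. They then belong to the ring
\begin{equation*}
\cR=\C((\lambda^{-1}))((\e))\,[[\,s-s_*,\ \bar s-s_*,\ x-t^2,\ n,\ \bar n\,]].
\end{equation*}
Let $\cR_+\subset\cR$ be the subring of series without negative powers of
$\lambda$.

\begin{theorem}[{\cite[Sections 7.2 and 7.3]{CLPS}}]\label{thm:main}
For every point of expansion, every $\psi\in\C$, and every $k\in\Z$, the
coefficients of $H_k$ are polynomials in $\lambda$. Equivalently,
\begin{equation*}
\res_{\lambda=\infty}\lambda^jH_k\,d\lambda=0,\qquad j\geq0 .
\end{equation*}
\end{theorem}

The next three subsections are the three steps of the proof.

\subsection{Vanishing logarithmic times}

\begin{proposition}\label{prop:zero}
We have $H_k\equiv0$ for $n=\bar n=0$.
\end{proposition}

\begin{proof}
Let $\kappa(x)=d(x+\frac\e2)/d(x-\frac\e2)$. By~\eqref{eq:d} we have
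$\kappa(x+\e)=e^\psi(x+\frac\e2)\kappa(x)$, and so
$\kappa(x)/\kappa(\bar x)=e^{k\psi}\e^k(\frac{\bar x}\e+\frac12)_k$. Hence for
$n=\bar n=0$ the series $H_k$ is $e^{k\psi/2}d(x-\frac\e2)d(\bar x+\frac\e2)$ times
\begin{equation*}
\lambda^{k-1}(\Gamma_+Z)(s,x)\,(\Gamma_-Z)(\bar s,\bar x)
-\e^k\big(\tfrac{\bar x}\e+\tfrac12\big)_k\,
\lambda^{-k-1}(\Gamma_-Z)(s,x)\,(\Gamma_+Z)(\bar s,\bar x).
\end{equation*}
In this expression the coefficient of each monomial in $s-s_*$, $\bar s-s_*$,
$\lambda^{\pm1}$ is a rational function of $x$ and $\e$. Take $\e>0$,
$x=(N+\frac12)\e$ and $\bar x=(M+\frac12)\e$, where $N,M\geq0$ and $N-M=k$. The
Pochhammer symbol becomes $N!/M!$. By Lemma~\ref{lem:restriction}
and~\eqref{eq:norms}, the expression becomes the difference of the two sides
of~\eqref{eq:bilinear}, divided by $\tau_N(s_*)\tau_{M+1}(s_*)$. So the
coefficients of the negative powers of $\lambda$ vanish for all $\e>0$ and
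infinitely many values of $x/\e$. Therefore they are zero.
\end{proof}

\subsection{Equal logarithmic times}

\begin{proposition}\label{prop:diagonal}
We have $H_k\equiv0$ for $n=\bar n$.
\end{proposition}

\begin{proof}
For $n=\bar n$ the operators $\cN$ in the two factors amount to the single
substitution $x\mapsto x-n(\lambda)$, which preserves $\cR_+$. So we may omit them.
Make the invertible linear substitution $(s,\bar s)\mapsto(s+\e y,s-\e y)$ and
divide by $\cD(p)^2$, where $p=(s,x-\frac{k\e}2,n)$. Neither operation involves
$\lambda$. The two terms of~\eqref{eq:H} turn into
\begin{equation*}
\pm e^{\pm k\psi/2}\lambda^{\pm k-1}e^{\pm y(\lambda)}
\exp\frac{F(p+\e\xi_\pm)+F(p-\e\xi_\pm)-2F(p)}{\e^2},
\end{equation*}
where $\xi_\pm=\big(y\mp[\lambda^{-1}],\frac{k\mp1}2,0\big)$. The Taylor expansion
of the last exponent contains only derivatives of $F$ of order at least two, so it
lies in $\cT[[y,\lambda^{-1},\e]]$. Thus in the sum of the two terms the
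coefficient of each monomial in $y$, $\lambda^{\pm1}$, $\e$ is a tame series in
$(s,x,n)$. If the power of $\lambda$ is negative, this coefficient vanishes for
$n=0$ by Proposition~\ref{prop:zero}. By Lemma~\ref{lem:density} it is zero.
\end{proof}

\subsection{Arbitrary logarithmic times}

\begin{lemma}\label{lem:K}
For each $m\geq0$, the functions $\Phi_+$ and $\Phi_-$ are annihilated by one and
the same operator of the form
\begin{equation}\label{eq:K}
\sK_m=n_1\p_{n_{m+1}}
+\sum_{j\geq2}jn_j\big(\p_{n_{j+m}}-\lambda^{m+1}\p_{n_{j-1}}\big)+\sK_m',
\end{equation}
where $\sK_m'$ differentiates only in $s$ and has coefficients in $\cR_+$.
\end{lemma}

\begin{proof}
Write $\Gamma_+=BT$, where $T$ is the shift $s\mapsto s-\e[\lambda^{-1}]$ and
$B=e^{s(\lambda)/2\e}e^{-\e\p_x/2}$. We have $B^{-1}J_iB=J_i+\lambda^i/2$ for all
$i\geq0$, and $Ts_jT^{-1}=s_j-\e\lambda^{-j}/j$. So~\eqref{eq:L} gives, for all
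$m\geq-1$,
\begin{align*}
B^{-1}\sL_mB&=\sL_m+\frac{\lambda^m}{2\e}\sum_{j\geq1}(js_j+2n_j)\lambda^j
+\sum_{i=0}^m\lambda^{m-i}J_i+\frac{m+1}4\lambda^m,\\
T\sL_mT^{-1}&=\sL_m-\sum_{i>m}\lambda^{m-i}J_i .
\end{align*}
The second operator annihilates $T\cD$. Subtracting it from the first one, we get
\begin{equation*}
\sL_m\Gamma_+\cD=\lambda^mB\Big(\Theta+\frac{m+1}4\Big)T\cD,\qquad
\Theta=\frac1{2\e}\sum_{j\geq1}(js_j+2n_j)\lambda^j+\sum_{i\geq0}\lambda^{-i}J_i .
\end{equation*}
Since $\Theta$ does not depend on $m$, the operator
$\sL_m-\lambda^{m+1}\sL_{-1}-\frac{m+1}4\lambda^m$ annihilates $\Gamma_+\cD$. It is
even in $\e$, as is $\cD$, so it also annihilates
$\Gamma_-\cD=(\Gamma_+\cD)|_{\e\to-\e}$. We put
\begin{equation*}
\sK_m=\cN\Big(\sL_m-\lambda^{m+1}\sL_{-1}-\frac{m+1}4\lambda^m\Big)\cN^{-1}.
\end{equation*}
Conjugation by $\cN$ replaces $x$ with $x-n(\lambda)$, and $\p_{n_j}$ with
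$\p_{n_j}+\lambda^j\p_x$ for $j\geq1$. The coefficient of $\p_x$ in $\sK_m$ is
therefore $\sum_{j\geq1}jn_j(\lambda^{j+m}-\lambda^{m+1}\lambda^{j-1})=0$, and the
remaining terms have the form~\eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operators $\sK_m$ do not differentiate in $x$, $\bar s$, $\bar n$, or
$\lambda$. Hence $\sK_mH_k=0$. They preserve $\cR_+$, so the class $h$ of $H_k$ in
$\cR/\cR_+$ satisfies $\sK_mh=0$ for all $m\geq0$. We have to show that $h=0$.

Use the variables $\bar n_j$ and $\delta_j=n_j-\bar n_j$, so that
$\p_{n_j}=\p_{\delta_j}$. Let $h_{a,b}$ be the part of $h$ of degree $a$ in
$\delta_1,\delta_2,\dots$ and of degree $b$ in $\bar n_2,\bar n_3,\dots$. Suppose
that $h\neq0$, and take the lexicographically smallest $(a,b)$ with $h_{a,b}\neq0$.
By Proposition~\ref{prop:diagonal} we have $a\geq1$.

The only terms of~\eqref{eq:K} that lower the first degree are multiples of the
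operators $\bar n_j\p_{\delta_i}$. All of them except $\bar n_1\p_{\delta_{m+1}}$
raise the second degree. So the part of bidegree $(a-1,b)$ of the equation
$\sK_mh=0$ is
\begin{equation*}
\bar n_1\,\p_{\delta_{m+1}}h_{a,b}=0,\qquad m\geq0 .
\end{equation*}
Multiplication by the formal variable $\bar n_1$ is injective on $\cR/\cR_+$. Thus
$h_{a,b}$ does not depend on any $\delta_j$, which contradicts $a\geq1$.
\end{proof}

\section{The Lax formulation}\label{sec:lax}

\subsection{Difference operators}
In this section we display only the argument $x$. Let
\begin{equation*}
\cD_\pm=\cD\big(s\mp\e[\lambda^{-1}],x\mp\tfrac\e2,n\big),\qquad
\cP^\pm=\frac{\cD_\pm}{\cD(x-\frac\e2)},\qquad
\cP^{*\pm}=\frac{\cD_\mp}{\cD(x+\frac\e2)},
\end{equation*}
and $Q=\cD(x+\frac\e2)/\cD(x-\frac\e2)$. Then $\cP^+$, $\cP^{*+}$, $\cP^-$,
$\cP^{*-}$ are power series in $\lambda^{-1}$ with constant terms $1$, $1$, $Q$,
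$Q^{-1}$. Let $\Lambda$ be the shift $x\mapsto x+\e$, and put $\Lambda_+=\Lambda$,
$\Lambda_-=e^{-\psi}\Lambda^{-1}$. We obtain operators $P^\pm$ from $\cP^\pm$ by
replacing $\lambda$ with $\Lambda_\pm$, written to the right of the coefficients.
We obtain $P^{*\pm}$ from $\cP^{*\pm}$ in the same way, with $\Lambda_\pm$ written
to the left. For an operator $A$, let $(A)_-$ be its part of negative order and
$(A)_+=A-(A)_-$.

\begin{proposition}\label{prop:sato}
We have
\begin{equation*}
L\coloneqq P^+\Lambda_+(P^+)^{-1}=P^-\Lambda_-(P^-)^{-1}=\Lambda+v+\rho\Lambda^{-1},
\end{equation*}
where $v=\e\p_{s_1}\log Q$ and $\rho=e^{-\psi}Q(x)/Q(x-\e)$. Moreover,
\begin{equation}\label{eq:sato}
\e\frac{\p P^\pm}{\p q^i_\ell}=\mp(A^i_\ell)_\mp P^\pm,\qquad
A^1_\ell=\frac{L^{\ell+1}}{(\ell+1)!},\qquad
A^2_\ell=\frac2{\ell!}\big(\log L-\ch(\ell)\big)L^\ell,
\end{equation}
where $\log L\coloneqq\frac\e2\big(P^-_x(P^-)^{-1}-P^+_x(P^+)^{-1}\big)$.
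\end{proposition}

\begin{proof}
Apply one of the operators $1$, $\lambda$, $\e\p_{s_j}$, $\e\p_{n_j}$, $j\geq1$, to
$H_k\equiv0$. Set $\bar s=s$ and $\bar n=n$, apply $\cN^{-1}$, and take the residue.
We find that
\begin{equation*}
\lambda^k(D_+\cD_+)(x)\,\cD_-(x-k\e)\qquad\text{and}\qquad
(e^\psi\lambda)^{-k}(D_-\cD_-)(x)\,\cD_+(x-k\e)
\end{equation*}
have the same coefficient of $\lambda^0$, where, respectively,
\begin{equation*}
D_\pm=1,\qquad\lambda,\qquad\e\p_{s_j}\pm\tfrac12\lambda^j,\qquad
\e\p_{n_j}-\lambda^j\e\p_x .
\end{equation*}
Divide by $\cD(x-\frac\e2)\cD(x-k\e+\frac\e2)$. Moving $\cD(x-\frac\e2)^{-1}$ under
$D_\pm$ only adds a multiple of the identity for $D_\pm=1$. So the first factors
may be replaced by $D_\pm\cP^\pm$ and the second ones by $\cP^{*\pm}$. The
resulting identity is the coefficient of $\Lambda^{-k}$ in
\begin{equation}\label{eq:operator}
(D_+\cP^+)|_{\lambda\to\Lambda_+}\,P^{*+}=(D_-\cP^-)|_{\lambda\to\Lambda_-}\,P^{*-},
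\end{equation}
with $\Lambda_\pm$ substituted to the right of the coefficients. Since $k$ is
arbitrary, \eqref{eq:operator} holds.

For $D_\pm=1$ the left-hand side is $1+O(\Lambda^{-1})$ and the right-hand side is
$1+O(\Lambda)$. Hence $P^{*\pm}=(P^\pm)^{-1}$. For $D_\pm=\lambda$ we get the
equality of the two expressions for $L$. Thus $L$ contains only $\Lambda$, $1$,
$\Lambda^{-1}$, and we read off $v$ from the first expression and $\rho$ from the
second. The last two choices of $D_\pm$ show that
\begin{equation*}
\e(\p P^-)(P^-)^{-1}-\e(\p P^+)(P^+)^{-1}
\end{equation*}
equals $L^j$ for $\p=\p_{s_j}$ and $2\log L\cdot L^j$ for $\p=\p_{n_j}$. For
$\p=\p_x$ it equals $2\log L$ by definition. By~\eqref{eq:derivatives}, it equals
$A^i_\ell$ for $\p=\p/\p q^i_\ell$. Its first term contains only non-negative
powers of $\Lambda$ and its second term only negative ones, which
gives~\eqref{eq:sato}.
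\end{proof}

\subsection{Pseudo-differential operators}
Let $X=q^1_0$, and let $\tilde P$ be obtained from $P^+$ by replacing $\Lambda$
with $\e\p_X$. Write $\log L=\sum_{k\in\Z}w_k\Lambda^k$. As
in~\cite[Section 5]{CDZ} and~\cite[Section 8.2]{CLPS}, put $\phi=v(x-\e)$ and
\begin{equation*}
\cL=\tilde P\,\e\p_X\,\tilde P^{-1},\qquad \cS=(\e\p_X-\phi)\Lambda^{-1},\qquad
\log\cL=\sum_{k\in\Z}w_k\Lambda^k\cS^k .
\end{equation*}
The shifts cancel in $\Lambda^k\cS^k$. It is a pseudo-differential operator in $X$
of order $k$, and a differential operator if $k\geq0$.

\begin{corollary}\label{cor:NLS}
The potential $\cD$ is a tau-function of the extended NLS hierarchy. That is,
$\cL=\e\p_X+\rho(\e\p_X-\phi)^{-1}$, and
\begin{equation*}
\e\frac{\p\tilde P}{\p q^i_\ell}=-(\tilde A^i_\ell)_-\tilde P,\qquad
\e\frac{\p\cL}{\p q^i_\ell}=\big[-(\tilde A^i_\ell)_-,\cL\big],
\end{equation*}
where $\tilde A^1_\ell=\cL^{\ell+1}/(\ell+1)!$ and
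$\tilde A^2_\ell=\frac2{\ell!}(\log\cL-\ch(\ell))\cL^\ell$. The negative part of
$\tilde A^2_\ell$ is taken term by term in $k$.
\end{corollary}

\begin{proof}
Let $\chi_0=\lambda^{x/\e}e^{X\lambda/\e}$, so that
$\Lambda\chi_0=\e\p_X\chi_0=\lambda\chi_0$, and let
$\chi=P^+\chi_0=\tilde P\chi_0$. A pseudo-differential operator is determined by
its value on $\chi_0$, and hence also by its value on $\chi$. We have
$L\chi=\cL\chi=\lambda\chi$. Equation~\eqref{eq:sato} for $q^1_0$ gives
$\e\p_X\chi=(L)_+\chi=(\Lambda+v)\chi$, that is, $\cS\chi=\chi$.

Consequently, for a difference operator $A=\sum a_k\Lambda^k$ of finite order,
$\tilde A=\sum a_k\Lambda^k\cS^k$ is the unique pseudo-differential operator with
$\tilde A\chi=A\chi$. In particular, $\cL=\tilde L=\e\p_X+\rho(\e\p_X-\phi)^{-1}$.
The map $A\mapsto\tilde A$ commutes with $(\,\cdot\,)_-$, and by uniqueness it
sends $\Lambda^kL^\ell$ to $\Lambda^k\cS^k\cL^\ell$. So the terms with $k\geq\ell$
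do not contribute to $(\tilde A^2_\ell)_-$, and the map sends $(A^i_\ell)_-$ to
$(\tilde A^i_\ell)_-$. By~\eqref{eq:sato}, both sides of the equation for
$\tilde P$ send $\chi_0$ to $-(A^i_\ell)_-\chi$, so they are equal. The equation
for $\cL$ follows by differentiating its definition.
\end{proof}

\end{document}
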